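\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\scodim}{scodim}

\title[Multisingularities beyond the nice dimensions]{Degenerations of multisingularities beyond the nice dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koncki and Rim\'anyi ordered complex Artin algebras by the adjacency of multisingularities of stable maps. They showed that Thom polynomials determine this stable hierarchy in Mather's nice dimensions, and that on algebras of equal rank it is the order given by flat degenerations. We extend both theorems.

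We prove that Thom polynomials determine the hierarchy at every simple multisingularity, of any rank and codimension, and that no larger open class has this property. We find the optimal codimension bound. We also disprove the conjecture of Rim\'anyi, in the form given by Feh\'er and Patakfalvi, that a nonzero Euler class is sufficient.

For algebras of arbitrary ranks we describe the hierarchy completely, in terms of quotients and flat degenerations. This proves the conjecture of Koncki and Rim\'anyi that it does not depend on the relative dimension.
\end{abstract}

\maketitle

\section{Introduction}

Each fiber of a finite stable map $M^m\to N^{m+l}$ is the spectrum of an Artin algebra. Following Koncki and Rim\'anyi \cite{KR}, write $A\le_l B$ if the target points with algebra $A$ are limits of target points with algebra $B$. The first main result of \cite{KR} is the criterion
\begin{equation}\label{crit}
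A\le_l B\iff \Th_B(\theta^l_A)\ne0 .
\end{equation}
Here $\Th_B$ is the Thom polynomial of $B$, and it is evaluated in equivariant cohomology on the prototype $\theta_A^l$, the smallest stable germ with algebra $A$. The criterion is proved in \cite[Thm.~7.1]{KR} for the finitely many $A$ whose codimension is at most the Mather bound $M(l)$.

Our first main result, Theorem~\ref{main}, finds the largest open class on which \eqref{crit} is valid. The criterion holds whenever $A$ is \emph{simple}, that is, whenever only finitely many algebras appear near it. It fails arbitrarily close to every other multisingularity. The main step is to show that the prototype of any simple multisingularity is weighted homogeneous with positive weights. As in the nice dimensions, the hierarchy of simple multisingularities can then be computed from their symmetries alone. In numerical terms, \eqref{crit} holds up to codimension $M(l)+1$ and up to rank~$6$, and both bounds are optimal for every $l$.

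The use of Thom polynomials to detect adjacency goes back to Rim\'anyi \cite{Ri}. Feh\'er and Patakfalvi \cite{FP} proved that positivity of the weights is sufficient, and verified it for the series $A_n$, $I_{ab}$ and $I\!I\!I_{ab}$. Unstable nets of conics were treated in \cite{DFR}. Rim\'anyi's conjecture, as formulated in \cite[Conj.~6.3]{FP}, predicts that it is enough for the weights to be nonzero. Theorem~\ref{counter} gives a counterexample of rank $7$, the smallest possible rank.

\medskip

The second main result of \cite{KR} identifies $\le_l$, for algebras of \emph{equal} rank, with the degeneration order $\le_{\Hilb}$ of deformation theory. Our second main result, Theorem~\ref{hier}, removes the assumption on the ranks. For all algebras that occur for~$l$,
\[
A\le_l B\iff A\text{ has a quotient }C\text{ of the same rank as $B$ with }C\le_{\Hilb}B .
\]
The right-hand side does not involve $l$, so this proves the conjecture stated in \cite[Question~6.11]{KR}. The proof uses Damon's partial resolution of contact classes, with the Hilbert scheme of affine space in place of the punctual one. When both algebras are local, the statement can essentially be read off from \cite[Prop.~4.2]{FR2}.

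\medskip
\noindent\emph{A note on classification.} Positivity is proved by a determinator in the style of Arnold \cite{Ar}. Simple algebras were studied by Damon \cite{Da} under the name of discrete algebra types, and the complete intersections among them were listed by Giusti; see \cite{PPG}. We claim no novelty for the normal forms. We derive those we need, since we have to control the weights of their entire unfoldings. The linear algebra is carried out in the Appendix.

\medskip

Algebras are nonzero, commutative, unital and finite-dimensional over $\CC$, and their dimension is called the rank. The relative dimension $l$ is at least $1$. Cohomology has rational coefficients.

\section{Singularity theory}

We recall the facts that we use. References are \cite{MNB} and \cite[Sect.~3--4]{KR}. We identify a multisingularity with its algebra.

\subsection{Stable germs and prototypes}
Let $f:\CC^m\to\CC^p$ be a polynomial map, with $p=m+l$. Let $S$ be a finite set of isolated zeros of $f$, and let $A$ be the algebra of the zero scheme along $S$. Put
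\[
N(f)=A^p\Big/\sum_i A\cdot\p f/\p x_i ,
\]
and denote the standard basis of $A^p$ by $e_1,\dots,e_p$. By Mather's criterion, the germ of $f$ at $S$ is stable if and only if the $e_j$ span $N(f)$ over $\CC$. Consequently, let $W$ be a finite-dimensional space of polynomial maps that contains the constants and surjects onto $N(f)$. Then the projection
\begin{equation}\label{model}
\{(x,u)\in\CC^m\times W: f(x)+u(x)=0\}\longrightarrow W
\end{equation}
is stable along $S\times 0$, with algebra $A$ and relative dimension $l$.

An algebra \emph{occurs for $l$} if it is the algebra of a stable multigerm of relative dimension~$l$. Equivalently, the ideal of each local factor, in any presentation with $m$ variables, is generated by $m+l$ elements. Every such multigerm is equivalent to $\theta_A^l\times\mathrm{id}$, where $\theta_A^l$ is the prototype. If $A$ is local, $df(0)=0$ and $W\simeq N(f)$, then \eqref{model} is the prototype. For a product of local algebras, the target of the prototype is the product of the targets, and the branches are trivial unfoldings of the prototypes of the factors.

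We write $\Sigma_B(\theta)$ for the set of target points of $\theta$ with algebra $B$. For stable $\theta$ it has pure codimension $\scodim_lB+l$, where by \cite[Cor.~9.12]{KR}
\begin{equation}\label{codim}
\scodim_l B=(\dim B-1)\,l+\dim\Der(B).
\end{equation}

\begin{df}
Let $A$ and $B$ occur for $l$. We write $A\le_lB$ if $0\in\overline{\Sigma_B(\theta_A^l)}$. We call $A$ \emph{simple for $l$} if only finitely many algebras appear in some neighborhood of the origin in the target of $\theta_A^l$.
\end{df}

Both properties can be tested on any stable multigerm with algebra $A$. Nearby algebras have rank at most $\dim A$, so $A$ is simple if and only if finitely many \emph{local} algebras appear at nearby source points. In particular, $A$ is simple if and only if its local factors are.

The Mather bound is $M(l)=6l+8$ for $l\le3$ and $M(l)=6l+7$ for $l\ge4$. There are finitely many contact orbits of codimension at most $M(l)$, and their complement has codimension greater than $M(l)$ \cite{Ma}. Their prototypes are weighted homogeneous with positive weights (\cite[Thm.~7.6]{MNB}, \cite[Thm.~3.31]{KR}).

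\subsection{Thom polynomials}
Let $\Th_B$ be the target Thom polynomial of $B$ \cite{Ka,Oh}. It is a polynomial in the Landweber--Novikov classes $s_\lambda=\theta_*c_\lambda$. Let $\TT_A$ be a maximal torus of symmetries of $\theta_A^l$. Then
\begin{equation}\label{thom}
\Th_B(\theta_A^l)=a_B\cdot\big[\,\overline{\Sigma_B(\theta_A^l)}\,\big]\in H^\bullet_{\TT_A}(pt),
\end{equation}
where $a_B$ is the number of permutations of the local factors of $B$ that preserve isomorphism types.

We use \eqref{thom} in two situations. In the first, $\theta_A^l$ has positive weights, so it is a finite stable polynomial map, as in \cite[Sect.~7]{KR}. In the second, $A$ and $B$ are local. Then the source of $\theta_A^l$ is a normal slice to the contact orbit of $A$, and \eqref{thom} is the push-forward of the formula for the incidence class in \cite[Prop.~3.1]{FP}. For local $A$, the class $\Th_A(\theta^l_A)$ is the product of the weights of the target.

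\subsection{Hilbert schemes}
Let $B$ and $C$ have rank $n$. The relation $C\le_{\Hilb}B$ means that some subscheme of $\CC^m$ isomorphic to $\Spec C$ is a limit, in $\Hilb_n(\CC^m)$, of subschemes isomorphic to $\Spec B$. The same then holds for every copy of $\Spec C$ in every $\CC^m$ \cite[Prop.~8.3, 8.4]{KR}.

\section{Stable hierarchy}

\subsection{Comparison for arbitrary ranks}

\begin{thm}\label{hier}
Let $A$ and $B$ occur for $l$. Then $A\le_lB$ if and only if $A$ has a quotient $C$ with $\dim C=\dim B$ and $C\le_{\Hilb}B$.
\end{thm}

The algebra $C$ is not assumed to occur for $l$.

For the proof, embed $\Spec A$ as a subscheme $Z_A\subset\CC^m$. Put $p=m+l$ and $n=\dim B$, and choose $K\ge\max(n,\dim A)$. Let $V$ be the space of polynomial maps $\CC^m\to\CC^p$ of degree at most $K$. For a subscheme $Z$ of length at most $K$, let $V_Z\subset V$ consist of the maps vanishing on $Z$. Polynomials of degree less than $K$ surject onto $\mathcal O_Z$, and the ideal of $Z$ is generated in degree at most $K$. In particular, the spaces $V_Z$ form a vector subbundle of $\Hilb_n(\CC^m)\times V$.

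\begin{lemma}\label{general}
If $\mathcal O_Z$ occurs for $l$, then the zero scheme of a general $g\in V_Z$ is $Z$.
\end{lemma}

\begin{proof}
At each point of $Z$ the ideal needs at most $p$ generators. By Nakayama's lemma it is generated there by the components of a general $g$. For $x\notin Z$ the evaluation $V_Z\to\CC^p$ at $x$ is onto. So the pairs $(x,g)$ with $x\notin Z$ and $g(x)=0$ form a variety of dimension $\dim V_Z-l$, which cannot dominate $V_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hier}]
By the lemma, there is $f\in V$ with zero scheme $Z_A$. Let $U$ be a bounded neighborhood of $Z_A$. Apply \eqref{model} with $W=V$. It shows that $A\le_lB$ if and only if there is a sequence $g_i\to f$ in $V$ such that the zero scheme $Z_i$ of $g_i$ in $U$ is isomorphic to $\Spec B$.

Suppose that there is such a sequence. The Hilbert--Chow morphism is proper, so a subsequence of the $Z_i$ converges to some $Z\in\Hilb_n(\CC^m)$. From $g_i\in V_{Z_i}$ we get $f\in V_Z$, that is, $Z\subset Z_A$. Take $C=\mathcal O_Z$.

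Conversely, a quotient $C$ as in the theorem defines a subscheme $Z\subset Z_A$ that is a limit of subschemes $Z_i\simeq\Spec B$. Since $f\in V_Z$ and the spaces $V_Z$ form a bundle, there are $g_i\in V_{Z_i}$ converging to $f$. By the lemma we may perturb $g_i$ inside $V_{Z_i}$ so that its zero scheme is exactly $Z_i$. For large $i$ we have $Z_i\subset U$.
\end{proof}

\subsection{Consequences}
Recall that $A\le_\infty B$ means that $A\le_lB$ for some $l$.

\begin{cor}
If $A$ and $B$ occur for $l$ and $A\le_\infty B$, then $A\le_lB$. The order $\le_\infty$ is generated by $\le_{\Hilb}$ and the relations $A\le_\infty C$ for quotients $C$ of $A$. \qed
\end{cor}

Thus each adjacency or non-adjacency computed in \cite{KR} for one value of $l$ is valid for every $l$ for which the two algebras occur. The source hierarchy is also independent of $l$, by \cite[Cor.~6.21]{KR}.

\section{Simple algebras}

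\subsection{Positive presentations}
Give the variables of $P=\CC[[x_1,\dots,x_m]]$ positive rational weights $w_i$, and let $F_k$ be the ideal of series of weighted order at least $k$. Let $f=(f_j)$ be a tuple of homogeneous polynomials of degrees $d_j>0$ such that $A_f=P/(f)$ has finite rank. Grade $N(f)$ by $\deg(ae_j)=\deg a-d_j$. A term $ae_j$ of nonnegative degree is called \emph{upper}. For a vector field $\xi$, we write $\xi f=\sum_j\xi(f_j)e_j$.

\begin{df}
The tuple $f$ is \emph{positive} if every upper term vanishes in $N(f)$. A local algebra is \emph{positive} if it is isomorphic to $A_f$ for some positive $f$.
\end{df}

The goal of this section is the following theorem.

\begin{thm}\label{positive}
A local algebra that is simple for some $l$ is positive.
\end{thm}

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $A$ be local and occur for $l$. Then $A$ is positive if and only if $\theta_A^l$ is weighted homogeneous with positive weights.
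\item Let $f$ be positive, and let $g_j-f_j$ have order greater than $d_j$ for all $j$. Then an automorphism of $P$ preserving the $F_k$ carries the ideal $(g)$ to $(f)$. In particular, $(g)$ contains every series whose order exceeds the top degree of $A_f$.
\item If $f$ is positive, then so is every \emph{truncation} $P/((f)+F_k)$, $k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A homogeneous stable germ is a positive tuple, since its module $N$ is spanned by the $e_j$. Conversely, let $f$ be positive. Eliminating a variable that appears linearly in some $f_j$ does not change $N(f)$. Discarding a redundant generator removes a direct summand. So we may assume that $f$ is a minimal presentation. Append zero components, of large degree, until there are $m+l$ components. Then \eqref{model}, with a graded $W\simeq N(f)$, has positive weights.

(2) The lowest part of $g-f$ has some degree $k>0$. So it equals $\xi f+Mf$ in $P^p$, for a vector field $\xi$ and a matrix $M$ of degree $k$. The substitution $x\mapsto x-\xi(x)$, followed by multiplication by $1-M$, increases $k$. The process converges in $P$.

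(3) Append homogeneous generators of $F_k$. The new components have no nonzero upper terms. An old upper term is $\xi f$ with $\xi$ of nonnegative degree. Such a field preserves $F_k$, so it contributes nothing to the new components.
\end{proof}

In the situation of (2), possibly after rescaling the variables, we call $f$ the \emph{principal part} of~$g$.

\begin{lemma}\label{gor}
Let $(A,\m)$ be local, and let $A'\ne\CC$ be a Gorenstein subalgebra containing $\m^2$, with socle $\CC\sigma$. Then $A=A'\oplus\langle z_1,\dots,z_r\rangle$, where the $z_a$ are killed by the maximal ideal of $A'$, and $z_az_b\in\CC\sigma$.

Suppose moreover that $A'=A_f$ with $f$ positive, and that $D=\deg\sigma$ satisfies $D<2d_j$ for all $j$ and $D<2(w_i+w_{i'})$ for all $i\ne i'$. Then $A$ is positive.
\end{lemma}

\begin{proof}
The algebra $A'$ is self-injective, so it has a complement in $A$ as an $A'$-module. This complement is isomorphic to $A/A'$, hence is killed by the maximal ideal of $A'$. Products of its elements lie in $\m^2\subset A'$, and therefore in the socle.

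Choose the basis so that $z_az_b=0$ for $a\ne b$ and $z_a^2\in\{\sigma,0\}$. Give $z_a$ the weight $D/2$ if $z_a^2=\sigma$, and a slightly larger weight otherwise. Present $A$ by the $f_j$, the products $x_iz_a$, and the relations for the $z_az_b$. By the hypotheses, the coefficients of all upper terms lie in $A'$. We treat the three groups of relations in turn.

For $k\ge D/2$ the map $A'_k\to\bigoplus_iA'_{k+w_i}$, $u\mapsto(x_iu)$, is onto. Indeed, its dual is the map $(v_i)\mapsto\sum x_iv_i$ into $A'_{D-k}$. This is injective, because in degrees at most $D/2$ there are no relations and no monomials involving two variables. Hence the fields $u\p_{z_a}$ produce all upper terms at the relations $x_iz_a$.

At the relation for $z_az_b$ the only possible upper term is $\sigma$. It is upper only if $z_a^2=z_b^2=\sigma$, and then $z_a\p_{z_b}$ produces it.

Finally, since $f$ is positive, fields of nonnegative degree in the $x_i$ produce the upper terms at the $f_j$, modulo upper terms already treated.
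\end{proof}

\begin{pro}\label{table}
All tuples in Figure~\ref{fig} are positive.
\end{pro}

This is verified in the Appendix.

\begin{figure}[ht]
\small
\[
\begin{array}{r|l|l|l}
 & f & \text{weights of }x,y,z & \\ \hline
1& x^{s+1} & 1 & s\ge1\\
2& xy,\ x^a-y^b & b,\ a & a,b\ge2\\
3& y^2-x^3,\ \text{a monomial of degree }n & 2,\ 3 & n\ge6\\
4& x^2y,\ y^2-x^{s-1} & 2,\ s-1 & s\ge4\\
5& y^2,\ x^4 & 3,\ 5 &\\
6& y^2-x^4,\ x^3y,\ x^5 & 1,\ 2&\\
7& y^2,\ x^3y,\ x^5 & 2,\ 5&\\
8& x^2y,\ x^3,\ y^3 & 4,\ 3&\\
9& x^2y,\ xy^2,\ y^3-x^s & 3,\ s & s=3,4,5\\
10& x^2y,\ xy^2-x^4,\ y^3 & 2,\ 3&\\ \hline
11& xy,\ xz,\ y^2-x^s,\ z^2-x^s & 2,\ s,\ s & s\ge3\\
12& xy,\ xz,\ y^2-x^s,\ z^2 & 2,\ s,\ s+\eps & s\ge3\\
13& xy,\ xz,\ y^2,\ z^2,\ x^{s+1} & 2,\ s+\eps,\ s+\eps & s\ge3\\
14& xz,\ xy-z^2,\ yz,\ y^2-x^s & 4,\ 2s,\ s+2 & s=3,4,5\\
15& xz,\ xy-z^2,\ yz-x^s,\ y^2 & 3,\ 2s-1,\ s+1 & s=3,4\\
16& xy,\ xz,\ yz,\ z^2-y^3-x^s & 6/s,\ 2,\ 3 & s=3,4,5\\
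17& xy,\ xz,\ yz,\ z^2-x^s,\ y^3 & 6/s,\ 2+\eps,\ 3 & s=3,4,5\\
18& xy,\ xz,\ yz-x^s,\ z^2-y^3 & 5/s,\ 2,\ 3 & s=3,4\\
19& xy,\ xz,\ yz,\ z^2-y^3,\ x^{s+1} & 5/s-\eps,\ 2,\ 3 & s=3,4\\
20& xz,\ x^2y,\ y^2-q_1x^s,\ yz-q_2x^s,\ z^2-q_3x^s,\ x^{s+1} & 2,\ s+\delta_1,\ s+\delta_2 & s\ge3\\
21& xz,\ y^2-x^3,\ yz,\ z^2-x^3 & 2,\ 3,\ 3&\\
22& xz,\ y^2,\ yz,\ z^2-x^3 & 2,\ 3+\eps,\ 3&\\
23& xz,\ y^2,\ yz-x^3,\ z^2-x^2y & 3,\ 4,\ 5&\\
24& xz,\ y^2-x^3,\ yz,\ z^2-x^2y & 4,\ 6,\ 7&\\
25& xz,\ y^2,\ yz,\ z^2-x^2y,\ x^4 & 5,\ 8,\ 9&
\end{array}
\]
\caption{Positive tuples. Here $\eps>0$ is small. In row 20, $q_1q_2q_3$ is $101$, $001$, $010$, $100$ or $000$, and $(\delta_1,\delta_2)$ is respectively $(0,0)$, $(\eps,0)$, $(-\eps,\eps)$, $(0,\eps)$ or $(\eps,\eps)$. We do not claim that every entry is simple.}
\label{fig}
\end{figure}

\subsection{Moduli}
Let $d_1\le\dots\le d_r$. An ideal of $P$ has \emph{type} $(w_1,\dots,w_m;d_1,\dots,d_r)$ if, in some coordinates with weights $w_i$, it is generated by $r$ elements of orders at least $d_1,\dots,d_r$, together with elements of order greater than $d_r$.

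\begin{lemma}\label{moduli}
Let $A=P/I$ occur for $l$. Suppose that $I$ has one of the following types, with $r\le m+l$. Then $A$ is not simple for $l$.
\[
\begin{array}{llll}
\mathrm{(M1)}&\multicolumn{3}{l}{(1,\dots,1;2,\dots,2),\ \text{ where }r\big(\tbinom{m+1}2-r\big)>m^2-1,}\\[2pt]
\mathrm{(M2)}&(1,1;3,3),&\mathrm{(M2')}&(1,1,2;2,3,3),\\
\mathrm{(M3)}&(1,2;4,5),&\mathrm{(M3')}&(1,2,3;3,4,5),\\
\mathrm{(M4)}&(1,2,2;3,4,4,4).\qquad
\end{array}
\]
\end{lemma}

\begin{proof}
Let $L$ be the vector space of $(m+l)$-tuples $g$ of polynomials, of large bounded degree, in which $g_j$ has order at least $d_j$ for $j\le r$ and order greater than $d_r$ for $j>r$. Choosing a minimal subset of the given generators shows that some element of $L$ generates $I$. If $A$ were simple, finitely many local algebras would appear near this element. One of them would then appear on a Zariski dense subset of $L$. We show that this is impossible.

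Consider first (M1), (M2), (M3) and (M4). An isomorphism between the algebras of two general elements of $L$ lifts to an automorphism of $P$ that matches their ideals. This automorphism preserves the filtration $F_k$. For equal weights this is clear. In (M3) and (M4), the variables of weight $2$ span the space of linear forms whose squares are quadratic parts of elements of the ideal, so $F_2$ is preserved, and hence all $F_k$.

Therefore the spaces of weighted initial forms of the two ideals, in degrees at most $d_r$, are conjugate under a graded automorphism. The following table gives the dimension of the variety in which these spaces vary, and the dimension of the group of graded automorphisms modulo the grading torus, which acts trivially.
\[
\begin{array}{c|cccc}
&\mathrm{(M1)}&\mathrm{(M2)}&\mathrm{(M3)}&\mathrm{(M4)}\\ \hline
\text{variety}&r\big(\binom{m+1}2-r\big)&4&2+1&2+6\\
\text{group}&m^2-1&3&2&6
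\end{array}
\]
In (M3) and (M4) the first initial form varies in $\mathbb P^2$. Modulo its product with the variable of weight $1$, the remaining forms vary in $\mathbb P^1$ and $\mathrm{Gr}(3,5)$ respectively. In no case is there a dense orbit.

In (M2$'$) and (M3$'$), a general equation $g_1=0$ can be solved for the last variable. Substitution preserves the algebra and gives a tuple of type (M2) or (M3). Its initial forms are general, as one sees by taking $g_1$ to be the last variable itself. So these cases follow from the previous ones.
\end{proof}

\subsection{Proof of Theorem~\ref{positive}}
Let $A=P/I$ be simple for $l$, with $m$ equal to its embedding dimension. Write $H(k)=\dim\m^k/\m^{k+1}$, and let $I_k$ be the space of ordinary initial forms of degree $k$ of $I$. By Lemma~\ref{moduli}, $I$ has none of the types listed there. We use Lemma~\ref{basic}(2),(3) and Proposition~\ref{table} without further mention.

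If $\m^3=(x^3)\ne0$, then $\m^3$ is spanned by the powers $x^3,\dots,x^s$, where $x^s\neq0=x^{s+1}$. An element of $\m^3$ killed by $x$ is then a multiple of $x^s$. Where we deduce a presentation of $I$ from such relations, the relations generate $I$ by comparison of ranks.

Three times below, $I$ will depend on $s\ge3$ and on two constants $c,c'$, and will have type (M3) or (M3$'$) unless we are in one of the cases
\[
(\alpha)\ c'\ne0,\ s\le5;\qquad(\beta)\ c'=0\ne c,\ s\le4;\qquad(\gamma)\ c=c'=0,\ s\le4.
\]

\medskip\noindent\emph{Step 1: reduction.}
If $H(2)=0$, the standard presentation has no upper terms. If $H(2)=1$, choose $x\in\m$ with $x^2\notin\m^3$. It generates a subalgebra containing $\m^2$, and Lemma~\ref{gor} applies with row~1.

Let $H(2)\ge2$. If $m\ge4$, then $I$ has type (M1) with $r=\max(2,\dim I_2)$, because $2\le r\le\binom{m+1}2-2$ and $m^2+m-4>m^2-1$. If $m=3$ and $H(2)\ge3$, it has type (M1) with $r=3$. So either $m=2$, or $m=3$ and $H(2)=2$.

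\medskip\noindent\emph{Step 2: $m=2$ and $I_2\ne0$.}
If $I$ contains the equation of a node, then $I$ is equivalent to $(xy,x^a-y^b)$ or $(xy,x^a,y^b)$. This is row 2 or its truncation. Otherwise we may assume $I_2=\langle y^2\rangle$.

(a) Suppose that $I$ contains the equation of a cusp, as it does when $H(3)=0$. Then $A$ is the quotient of $\CC[[t^2,t^3]]$ by $(t^n+ct^{n+1})$ or by $(t^n,t^{n+1})$, with $n\ge6$. The first has principal part in row 3, and the second is a truncation of row 3.

(b) Suppose that $H(3)=1$, with or without a cusp. Modulo $y^2$ there is one cubic initial form, which we may take to be $x^3$ or $x^2y$.

In the first case $\m^4=0$, and completing the square gives $I=(y^2,x^3)$. This is row 3 with $n=6$.

In the second case $\m^3=(x^3)$. Subtracting a multiple of $x^2$ from $y$, we get $x^2y=0$. Then $y^2\in(x^3)$ is killed by $x^2$. After multiplying $y$ by a unit, $y^2$ equals $x^{s-1}$, $x^s$ or~$0$. This gives row 4, or a truncation of row 4 with parameter $s+1$ or $s+2$.

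(c) Suppose that $H(3)=2$ and there is no cusp. Use the weights $(1,2)$. No element of $I$ involves $x^3$, so $I\subset F_4$. Since $H(3)=2$, a weighted initial form of degree $4$ that does not involve $y^2$ does not involve $x^2y$ either. After a substitution $y\mapsto y+\lambda x^2$, the space of initial forms of degree $4$ is therefore $\langle y^2,x^4\rangle$ or $\langle y^2-cx^4\rangle$.

In the first case two elements of $I$ have principal part in row 5. As $H(3)=2$, the algebra $A$ is that row or its truncation by $x^3y$.

In the second case $I$ is not of type (M3), so all forms of weighted degree $5$ are initial forms. Then $I=(y^2-cx^4)+F_5$, which is row 6 or row 7.

\medskip\noindent\emph{Step 3: $m=2$ and $I_2=0$.}
By (M2), $\dim I_3\ge3$. If $\dim I_3=4$, then $I=(x,y)^3$ and there are no upper terms. Otherwise $I_3$ is the annihilator of one of the binary cubics $X^3+Y^3$, $XY^2$, $X^3$. In the first two cases $I_3$ generates all quartics, and we obtain row 9 with $s=3$, or row 8.

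In the last case $\m^3=(x^3)$, and we arrange $x^2y=0$ as before. The elements $xy^2$ and $y^3$ lie in $(x^4)$ and are killed by $x$. Thus
\[
I=(x^2y,\ xy^2-cx^s,\ y^3-c'x^s,\ x^{s+1}),
\]
with $c=c'=0$ if $s=3$. Excluding type (M3) leaves $(\alpha)$, with principal part in row 9; $(\beta)$, which is row 10; and $(\gamma)$, a truncation of row 9 with parameter $s+1$.

\medskip\noindent\emph{Step 4: $m=3$ and $H(2)=2$.}
If $H(3)=0$, then $A$ has rank $6$. By \eqref{codim}, $\scodim_{l'}A\le M(l')$ for large $l'$, so $A$ is positive by Lemma~\ref{basic}(1).

Let $H(3)>0$. Then the pencil $I_2^\perp$ contains all first derivatives of some nonzero cubic form. This form involves at most two variables. So either it is a cube, or the pencil consists of binary quadrics. In both cases the pencil contains a square $X^2$. A second generator can be brought to one of the forms $YZ$, $Z^2+2XY$, $Y^2$, $XY$. Hence $I_2$ is one of
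\[
\langle xy,xz,y^2,z^2\rangle,\quad\langle xz,xy-z^2,yz,y^2\rangle,\quad\langle xy,xz,yz,z^2\rangle,\quad\langle xz,y^2,yz,z^2\rangle .
\]
Steps 5--8 treat these four cases.

\medskip\noindent\emph{Step 5: the first two cases.}
Here $\m^3=(x^3)$. Subtracting multiples of $x^2$ from $z$ and then from $y$, we make the first two quadrics vanish in $A$. The other two lie in $(x^3)$ and are killed by $x$. (In the second case $xy^2=yz^2\in z\m^3=0$.) So they are multiples of $x^s$. The first case gives rows 11--13. The second gives
\[
I=(xz,\ xy-z^2,\ yz-cx^s,\ y^2-c'x^s,\ x^{s+1}).
\]
Exclude type (M3$'$), with weights $1,2,3$ for $x,z,y$. This leaves $(\alpha)$, with principal part in row 14; $(\beta)$, which is row 15; and $(\gamma)$, a truncation of row 14 with parameter $s+1$.

In the remaining two cases $z\m\subset\m^3$. So the subalgebra $A'$ generated by $x$ and $y$ contains $\m^2$, and $A=A'\oplus\CC z$. The Hilbert function of $A'$ is $(1,2,2,H(3),\dots)$.

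\medskip\noindent\emph{Step 6: the third case.}
Choose the generators of $A'$ so that $xy=0$.

Suppose that $A'=\CC[[x,y]]/(xy,x^a-y^b)$ with $a\ge b\ge3$. By Lemma~\ref{gor} we may write $I=(xy,xz,yz,x^a-y^b,z^2-cx^a)$. This has type (M2$'$) if $b\ge4$, and type (M3$'$) if $b=3$ and $a\ge6$. In the remaining cases $ab<2(a+b)$, and Lemma~\ref{gor} shows that $A$ is positive.

Otherwise $A'=\CC[[x,y]]/(xy,x^{s+1},y^{b+1})$ with $s,b\ge2$. Change $z$ by an element of $\m^2$ so that $xz$ is a polynomial in $y$ and $yz$ is a polynomial in $x$. From $xyz=0$ we see that both lie in the socle of $A'$, and then so does $z^2$. Thus
\[
I=(xy,\ xz-c_1y^b,\ yz-cx^s,\ z^2-c'x^s-c_1'y^b,\ x^{s+1},\ y^{b+1}),
\]
where $c=c'=0$ if $s=2$, and $c_1=c_1'=0$ if $b=2$.

This ideal is not of type (M2$'$), and $H(3)>0$. So, after possibly exchanging $x$ and $y$, we have $s\ge3$ and either $b=2$, or $b=3$ and $c_1'\ne0$. Excluding type (M3$'$) leaves $(\alpha)$, $(\beta)$ and $(\gamma)$. For $b=3$ their principal parts are rows 16, 18 and 19. For $b=2$, case $(\alpha)$ has principal part in row 17, while $(\beta)$ and $(\gamma)$ are the truncations of rows 18 and 19 by $F_6$.

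\medskip\noindent\emph{Step 7: the fourth case with $H(3)=1$.}
The algebra $A'$ is described in Step 2(b). If it is row 3 with $n=6$, or row 4, then Lemma~\ref{gor} applies, with $D=7$ or $D=2s$.

Otherwise $\m^3=(x^3)$, $x^2y=0$ and $y^2=q_1x^s$. Arrange $xz=0$. Then $yz=q_2x^s$ and $z^2=q_3x^s$. A substitution $y\mapsto y+\lambda z$ and a rescaling give row 20.

\medskip\noindent\emph{Step 8: the fourth case with $H(3)=2$.}
Since $\m^3=x\m^2$, we can arrange $xz=0$. We have
\[
y^2=q_1x^3+r_1x^2y+\cdots,\quad yz=q_2x^3+r_2x^2y+\cdots,\quad z^2=q_3x^3+r_3x^2y+\cdots,
\]
where the dots are combinations of $x^k$ and $x^{k-1}y$ with $k\ge4$. The ideal $I$ is generated by these four relations and by further combinations of the same kind. By (M2$'$), $q_3$ and $r_3$ are not both zero.
\begin{itemize}
\item If $q_3\ne0$, make $q_2=0$ by a substitution $y\mapsto y+\lambda z$. The principal part of the four relations is row 21 or row 22.
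\item If $q_3=0\ne q_2$, it is row 23.
\item If $q_3=q_2=0\ne q_1$, it is row 24.
\item If all $q_i$ vanish, then by (M4) one of the further generators involves $x^4$. Together with the four relations it has principal part in row 25.
\end{itemize}
So $A$ is a quotient of one of these five algebras. Each is spanned by $1$, $x$, $y$, $z$, $x^2$, $xy$, $x^3$, $x^2y$, together with $x^4$ in row 24. The Hilbert function of $A$ begins with $1,3,2,2$. Hence $A$ is the whole algebra, or the truncation of row 24 by $x^4$. This completes the proof. \qed

\section{Hierarchy beyond the nice dimensions}

\subsection{The range of the criterion}

\begin{thm}\label{main}
Let $A$ occur for $l$.
\begin{enumerate}
\item Suppose that $A$ is simple for $l$. Then $\theta_A^l$ has a positive $\CC^*$-action, and \eqref{crit} holds for every $B$ that occurs for $l$. The Thom polynomial may be evaluated in $\TT_A$-equivariant or in $\CC^*$-equivariant cohomology.
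\item Suppose that $A$ is not simple for $l$. Then every neighborhood of the origin in the target of $\theta_A^l$ contains a point whose algebra $C$ satisfies $\Th_C(\theta^l_C)=0$. So \eqref{crit} fails for the pair $(C,C)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem~\ref{positive} and Lemma~\ref{basic}(1), the prototypes of the local factors of $A$ have positive weights. Hence so does $\theta_A^l$. We conclude as in \cite[Thm.~7.1]{KR}. The invariant set $\Sigma_B(\theta_A^l)$ has the origin in its closure if and only if it is nonempty. For positive weights, the class of each irreducible invariant subvariety is a positive multiple of a power of the generator of $H^\bullet_{\CC^*}(pt)$ \cite[Thm.~4.2, 4.3]{FP}. Now apply \eqref{thom}.

(2) First we show that $\Th_C(\theta_C^l)\ne0$ for only countably many local $C$. For such $C$ the target of $\theta_C^l$ has no zero weight. Neither has the source, because the germ is finite. So the normal space to the contact orbit has no $\TT_C$-invariants. Hence the orbit of $\theta_C^l$ under the centralizer of $\TT_C$ is open in the vector space of $\TT_C$-equivariant jets of a large order. There are countably many such spaces, and each has at most one open orbit.

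Next, every neighborhood $\Omega$ of $S\times0$ in the source of \eqref{model} carries uncountably many local algebras. Indeed, the source loci of the local algebras are constructible. Suppose that countably many of them covered $\Omega$. By Baire's theorem, every irreducible subvariety meeting $\Omega$ would have a dense Zariski open subset contained in one of them. By Noetherian induction finitely many would cover $\Omega$, and $A$ would be simple.

So arbitrarily near the origin there is a target point whose algebra has a local factor $C$ with $\Th_C(\theta_C^l)=0$. By Theorem~\ref{hier}, this point is a limit of points with algebra $C$.
\end{proof}

\begin{cor}\label{range}
Criterion \eqref{crit} holds for all $B$ whenever $\dim A\le6$ or $\scodim_lA\le M(l)+1$.
\end{cor}

\begin{proof}
We check that $A$ is simple, and we may assume that it is local. There are finitely many algebras of rank at most $6$ \cite[Sect.~2]{KR}. For the second case, let $X$ be the complement, in the jet space, of the finitely many orbits of codimension at most $M(l)$. It is closed and has codimension at least $M(l)+1$. So an orbit of codimension $M(l)+1$ is open in $X$, and it too has a neighborhood consisting of finitely many orbits.
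\end{proof}

\subsection{Interpolation}
Outside the nice dimensions, interpolation on a given list of prototypes need not determine a Thom polynomial. It does determine the substitutions that appear in \eqref{crit}.

Call a finite set $\mathcal S$ of local algebras \emph{open} if it contains all local algebras appearing near the origin in the prototypes of its members. Its members are then simple. Every finite set of simple local algebras lies in an open one.

\begin{pro}
Let $\mathcal S$ be open. The order $\le_l$ on products of members of $\mathcal S$ can be computed by linear algebra from the weights of the tori $\TT_C$, $C\in\mathcal S$, on the prototypes.
\end{pro}

\begin{proof}
By Kazarian's formula \cite[Thm.~4.3]{KR}, $\Th_B$ is the sum of a homogeneous linear form $S_B$ in the $s_\lambda$ and a known polynomial in the $S_{B'}$ for the proper subproducts $B'$ of $B$. The $s_\lambda$ are additive over branches. So it suffices to find $S_B(\theta^l_C)$ for $C\in\mathcal S$. We use induction on the number of factors of $B$.

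Put $k=\scodim_lB$. If $\scodim_lC\le k$, then $\Th_B(\theta_C^l)$ is the product of the target weights when $B\simeq C$, and is zero otherwise. This gives $S_B(\theta^l_C)$ for these $C$. We claim that any linear form of the correct degree with these values agrees with $S_B$ on $\theta^l_C$ for every $C\in\mathcal S$.

Let $\sum a_\lambda s_\lambda$ be the difference, and put $R=\sum a_\lambda c_\lambda$, a class of complex degree $k$. The value of the difference on $\theta_C^l$ is the restriction of $R$ to the contact orbit of $C$, multiplied by a nonzero ratio of Euler classes. So $R$ vanishes on the orbits from $\mathcal S$ of codimension at most $k$.

We now use the argument of \cite{FR1}. The orbits from $\mathcal S$ form an open subset of a jet space. Add them one at a time, in order of increasing codimension. If $R$ vanishes on the union of the earlier ones, then it is the push-forward of a class $R'$ on the new orbit. If that orbit has codimension greater than $k$, then $R'=0$ for degree reasons. Otherwise the product of $R'$ with the normal Euler class is zero. This Euler class is nonzero by positivity, and the equivariant cohomology of an orbit is a domain, so again $R'=0$. Hence $R$ vanishes on all orbits from $\mathcal S$.
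\end{proof}

\section{Limits of the criterion}

\subsection{Sharpness}
Both bounds in Corollary~\ref{range} are optimal, even if one only compares non-isomorphic algebras.

\begin{thm}
For every $l$ there are local algebras $A\not\simeq B$ of rank $7$ such that $\scodim_lA=M(l)+2$, $A\le_lB$ and $\Th_B(\theta_A^l)=0$.
\end{thm}

\begin{proof}
We will use the estimate
\begin{equation}\label{der}
\dim\Der(A_f)\ge\sum_i\dim (A_f)_{\ge w_i}-\sum_j\dim(A_f)_{\ge d_j},
\end{equation}
which follows by applying $\xi\mapsto\xi f$ to fields of nonnegative degree.

\smallskip
\emph{The algebras for $l\le3$.} Let $A=\CC[x,y,z]/(xz+y^2,\,xy-z^2,\,yz,\,x^3)$. Its Hilbert function is $(1,3,3)$. A derivation of degree $0$ preserves the base point $(1:0:0)$ of the net of conics, and also $yz$, the only member singular there. So it scales $y$ and $z$. Applying it to the other two conics shows that it is scalar. Thus $\dim\Der(A)=1+9=10$.

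Let $B$ be row 14 with $s=3$. Replacing $x^3$ by $x^3-\eps y^2$ in the presentation of $A$ gives a tuple with this principal part, so $A\le_lB$. A basis of $B$ has degrees $0,4,5,6,8,10,12$, and \eqref{der} gives $\dim\Der(B)\ge15-6=9$.

\smallskip
\emph{The algebras for $l\ge4$.} Let $B=\CC[[t^2,t^3]]/(t^7)$, which is row 3 with $n=7$. Here \eqref{der} gives $\dim\Der(B)\ge11-3=8$. Let $U$ be the space of elements $u=a(t^2-t^6)+b(t^4-t^8)+ct^3+dt^5$. Modulo $U$ we have
\[
u^2\equiv(-a^2+b^2+2cd)\,t^8+(2ab+c^2)\,t^6 .
\]
Rescale $U$ by $\eps$ and $t^6,t^8$ by $\eps^2$, and let $\eps\to0$. This degenerates $B$ to the algebra $A$ with Hilbert function $(1,4,2)$ whose multiplication is given by the displayed pencil of quadrics.

The pencil has discriminant $\lambda^2(\lambda^2+\mu^2)$, and its three singular members have corank~$1$. It contains no square, so by the argument of Step 4 the ideal of $A$ is generated by its $8$ quadrics. Thus $A$ occurs for $l\ge4$, and $A\le_lB$ by Theorem~\ref{hier}.

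A derivation of degree $0$ fixes the three singular members, so up to a scalar it is skew for both quadrics. It then commutes with the self-adjoint operator of the pencil. That operator is cyclic, so everything commuting with it is self-adjoint. Hence the derivation is scalar, and $\dim\Der(A)=1+8=9$.

\smallskip
\emph{The vanishing.} In both cases \eqref{codim} gives $\scodim_lA=M(l)+2$, and shows that $\overline{\Sigma_B}$ is a curve in the target $W$ of $\theta^l_A$. The torus $\TT_A$ is generated by the grading and by the scalings of the zero components of the presentation. Its fixed subspace in $W$ is the normal space to the orbit of the quadrics of $A$ in the Grassmannian. This is a line, since $9-8=16-15=1$. Its points near $0$ have the Hilbert function of $A$, so they do not lie in $\Sigma_B$.

Therefore each branch of $\overline{\Sigma_B}$ at $0$ is an orbit closure of $\TT_A$, and the invariant linear coordinate of $W$ vanishes on it. The class of the branch is divisible by the weight of that coordinate, which is zero.
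\end{proof}

\subsection{A nonzero Euler class is not enough}
In the examples above the prototype has a zero weight. According to \cite[Conj.~6.3]{FP}, this should be the only obstruction: if the normal Euler class of a contact orbit is nonzero, then the class of every invariant subvariety containing the orbit should restrict to it nontrivially.

\begin{thm}\label{counter}
Let $l\ge1$, and let
\[
A=\CC[x,y,z]/(x^2,y^2,z^2,xyz),\qquad B=\CC[x,y,z]/(x^2+yz,\,y^2+xz,\,z^2,\,xyz).
\]
All weights of $\TT_A$ on the source and target of $\theta^l_A$ are nonzero, and $A\le_lB$. Yet $\Th_B(\theta_A^l)=0$.
\end{thm}

\begin{proof}
Use \eqref{model} with $f=(x^2,y^2,z^2,xyz,0,\dots,0)$ and
\[
W=\langle1,y,z,yz\rangle e_1\oplus\langle1,x,z,xz\rangle e_2\oplus\langle1,x,y,xy\rangle e_3\oplus\bigoplus_{j\ge4}\langle1,x,y,z,xy,xz,yz\rangle e_j .
\]
The torus scales $x,y,z$ and the zero components independently. No weight vanishes, since no monomial listed at $e_j$ equals $f_j$.

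Let $g\in f+W$ correspond to a point of $\Sigma_B$. Then $dg$ vanishes at the zero of $g$. Since $\p_xg_1=2x$, $\p_yg_2=2y$ and $\p_zg_3=2z$, this zero is the origin, and $g$ has no constant or linear terms. The quadratic parts of the $g_j$ must span a space of dimension $3$, so they vanish for $j\ge4$. Hence $\Sigma_B$ lies in the subspace
\[
W_0=\{u\,yz\,e_1+v\,xz\,e_2+w\,xy\,e_3\}.
\]
It contains the points at which exactly one of $u,v,w$ vanishes. In particular $A\le_lB$.

The space $W_0$ is transversal to the orbit of $\langle x^2,y^2,z^2\rangle$ in the $9$-dimensional Grassmannian of nets, on which $\mathrm{PGL}_3$ has no dense orbit. So $\Sigma_B$ has pure dimension $2$. The irreducible invariant surfaces in $W_0$ are the coordinate planes and the surfaces $uvw=c$ with $c\ne0$. Thus the germ of $\overline{\Sigma_B}$ at $0$ is the divisor $uvw=0$ in $W_0$.

If $x,y,z$ have weights $\alpha,\beta,\gamma$, then the class of this divisor in $W$ is
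\[
[W_0]\cdot\big((2\alpha-\beta-\gamma)+(2\beta-\alpha-\gamma)+(2\gamma-\alpha-\beta)\big)=0.\qedhere
\]
\end{proof}

The incidence class of \cite{FP} differs from $\Th_B(\theta_A^l)$ by a nonzero ratio of Euler classes, so the conjecture is false. The nets in this example are semistable. These are the nets whose adjacencies are found in \cite{DFR} by invariant theory instead of incidence classes.

For an individual non-simple algebra, positivity is sufficient for \eqref{crit}, and a nonzero Euler class is necessary but not sufficient. We do not know whether positivity is necessary.

\section{Appendix: Verification of positivity}

We prove Proposition~\ref{table}. For each row we list terms that include all upper ones. We then list values $\xi\mapsto\xi f$, computed in $A_f^{\,p}$, whose span contains the listed terms.

\smallskip\noindent\emph{Rows 1 and 7.} There are no upper terms.

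\smallskip\noindent\emph{Row 2.} The terms are $x^ke_1$ and $y^ke_1$ for $k\ge2$, and $x^ae_2$. We have $x^{k-1}\p_y\mapsto x^ke_1$, $y^{k-1}\p_x\mapsto y^ke_1$ and $x\p_x\mapsto ax^ae_2$.

\smallskip\noindent\emph{Row 3.} Put $x=t^2$ and $y=t^3$. The terms are $t^{n+1}e_2$ and $t^ke_1$ for $k\ge6$. We have $2y\p_x+3x^2\p_y\mapsto nt^{n+1}e_2$. Modulo this, $t^{k-3}\p_y\mapsto2t^ke_1$.

\smallskip\noindent\emph{Row 4.} The algebra is spanned by $1,x,\dots,x^s,y,xy$. The terms are $x^ke_1$ for $k\ge4$, $x^{s-1}e_2$ and $x^se_2$. We have $x^{k-2}\p_y\mapsto x^ke_1$, $y\p_y\mapsto2x^{s-1}e_2$ and $xy\p_y\mapsto2x^se_2$.

\smallskip\noindent\emph{Row 5.} The terms $x^2ye_1$, $x^3ye_1$, $x^3ye_2$ are multiples of $\p_yf=2ye_1$ or of $\p_xf=4x^3e_2$.

\smallskip\noindent\emph{Row 6.} The terms are $x^2ye_1$ and $x^4e_1$. We have $x^2\p_y\mapsto2x^2ye_1$ and $y\p_y\mapsto2x^4e_1$.

\smallskip\noindent\emph{Row 8.} The only term is $xy^2e_3$, and $x\p_y\mapsto3xy^2e_3$.

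\smallskip\noindent\emph{Row 9.} The algebra is spanned by $1,x,\dots,x^s,y,xy,y^2$. As $s\le5$, the terms are $x^ke_1$ for $k\ge3$, $x^se_2$ and $x^se_3$. We have $x^{k-2}\p_y\mapsto x^ke_1$, $y\p_x\mapsto x^se_2$ and $y\p_y\mapsto3x^se_3$.

\smallskip\noindent\emph{Row 10.} The terms are $x^4e_1$ and $x^4e_2$. We have $x^2\p_y\mapsto x^4e_1$ and $y\p_y\mapsto2x^4e_2$.

\medskip
In rows 11--19, the fields $x^{k-1}\p_y$ and $x^{k-1}\p_z$ give $x^ke_1$ and $x^ke_2$, in some order. This holds for $k\ge3$ in rows 14 and 15, and for $k\ge2$ in the others. It covers all upper terms of this form, and we compute modulo these terms.

\smallskip\noindent\emph{Rows 11--13.} The algebra is spanned by $1,x,\dots,x^s,y,z,yz$. The remaining terms are $yz\,e_j$ for $j\le4$, $y^2e_3$ and $z^2e_4$. Up to nonzero factors they are the values of $z\p_x$, $y\p_x$, $z\p_y$, $y\p_z$, $y\p_y$ and $z\p_z$, in this order.

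\smallskip\noindent\emph{Rows 14 and 15.} The algebra is spanned by $1,x,\dots,x^s,y,z,xy$. The remaining terms are $xye_1$, $xye_2$, $x^se_3$, and in row 14 also $x^se_4$. In both rows $z\p_x\mapsto xye_1$. In row 14,
\[
z\p_z\mapsto-2xye_2,\qquad y\p_z\mapsto xye_1+x^se_3,\qquad y\p_y\mapsto xye_2+2x^se_4 .
\]
In row 15, $z\p_z\mapsto-2xye_2+x^se_3$ and $y\p_y\mapsto xye_2+x^se_3$.

\smallskip\noindent\emph{Rows 16--19.} The algebra is spanned by $1,x,\dots,x^s,y,y^2,y^3,z$, and $x$ has weight greater than $1$. The remaining terms are $y^2e_1$, $y^3e_j$ for $j\le4$, $x^se_3$ in rows 16--18, and $x^se_4$ in rows 16 and 17. We have
\begin{gather*}
y\p_x\mapsto y^2e_1,\qquad y^2\p_x\mapsto y^3e_1,\qquad z\p_x\mapsto y^3e_2,\\
y^2\p_z\mapsto y^3e_3,\qquad z\p_y\mapsto z^2e_3,\qquad z\p_z\mapsto yz\,e_3+2z^2e_4 .
\end{gather*}
Also $x\p_x\mapsto-sx^se_4$ in rows 16 and 17, and $x\p_x\mapsto-sx^se_3$ in row 18.

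\medskip\noindent\emph{Row 20.} The algebra is spanned by $1,x,\dots,x^s,y,z,xy$. We have $x^{k-1}\p_z\mapsto x^ke_1$ for $k\ge3$ and $x^{k-2}\p_y\mapsto x^ke_2$ for $k\ge4$. The other upper terms are as follows.
\[
\begin{array}{c|c|c|c|c}
101&001&010&100&000\\ \hline
xye_1,\ x^se_3,\ x^se_4,\ x^se_5&xye_1,\ x^se_5&x^se_3,\ x^se_4&x^se_3&xye_1
\end{array}
\]
In each case they lie in the span of
\begin{align*}
y\p_z&\mapsto xye_1+x^s(q_1e_4+2q_2e_5),& y\p_y&\mapsto x^s(2q_1e_3+q_2e_4),\\
z\p_y&\mapsto x^s(2q_2e_3+q_3e_4),& z\p_z&\mapsto x^s(q_2e_4+2q_3e_5).
\end{align*}

\medskip
In rows 21--25, put $\rho=x^2y$ and let $j$ range over $1,\dots,4$. Spanning monomials were listed in Step 8, and $x^4=0$ except in row 24. In all five rows
\[
xy\p_z\mapsto\rho e_1+x^4e_3,\qquad x^2\p_z\mapsto x^3e_1+\rho e_3,\qquad x^2\p_y\mapsto2\rho e_2-x^4e_4 .
\]

\noindent\emph{Rows 21 and 22.} Put $q=1$ in row 21 and $q=0$ in row 22. The terms are $xye_1$, $\rho e_j$ and $x^3e_j$, omitting $x^3e_2$ if $q=0$. We have
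\begin{gather*}
z\p_x\mapsto x^3e_1,\qquad y\p_y\mapsto2qx^3e_2,\qquad z\p_y\mapsto x^3e_3,\qquad z\p_z\mapsto2x^3e_4,\\
y\p_x\mapsto-3\rho(qe_2+e_4),\qquad y\p_z\mapsto xye_1+qx^3e_3 .
\end{gather*}

\noindent\emph{Row 23.} The terms are $\rho e_j$, $x^3e_1$, $x^3e_2$ and $x^3e_3$. We have
\[
y\p_x\mapsto x^3e_1-3\rho e_3,\quad z\p_y\mapsto2x^3e_2+\rho e_3,\quad y\p_y\mapsto x^3e_3-\rho e_4,\quad z\p_z\mapsto x^3e_3+2\rho e_4 .
\]

\noindent\emph{Row 24.} The terms are $\rho e_j$, $x^4e_j$, $x^3e_1$ and $x^3e_2$. We have
\begin{gather*}
z\p_x\mapsto\rho e_1,\qquad z\p_y\mapsto\rho e_3,\qquad z\p_z\mapsto2\rho e_4,\qquad y\p_y\mapsto2x^3e_2-\rho e_4,\\
y\p_x\mapsto-3\rho e_2-2x^4e_4,\qquad x^3\p_z\mapsto x^4e_1,\qquad xy\p_y\mapsto2x^4e_2 .
\end{gather*}

\noindent\emph{Row 25.} The terms are $\rho e_j$ and $x^3e_1$. We have $z\p_y\mapsto\rho e_3$ and $z\p_z\mapsto2\rho e_4$. \qed

\end{document}
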